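# The giant prime in Billingsley's model: exact threshold, sharp rates, and arbitrary monotone rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n\le x$ with weight $f(n)\exp\{\beta(\log P^+(n))^\gamma\}$. For $f=d_\theta$ and fixed $\beta,\gamma>0$, Sun proved that the cofactor $n/P^+(n)$ approaches an Euler product law in total variation. We treat a general class of multiplicative $f$ and let $\beta,\gamma$ depend arbitrarily on $x$. The approximation holds if and only if there is a giant prime, and we determine exactly when that happens. We find all subsequential limits of the distance and of the prime factor partition, including a regime of phase coexistence. For fixed parameters we find the asymptotic size of the distance with its leading constant, which reveals a further transition at $\gamma=2$. Finally, we characterize the nondecreasing rewards for which the approximation holds with a small Euler parameter.

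## 1. Setting and previous results

Fix a multiplicative function $f\ge0$ and $\theta>0$ such that

$$\sum_{p\le y}f(p)\log p=\theta y+O_A\big(y(\log y)^{-A}\big)\quad\text{for every }A>0. \tag{1}$$

Assume also that $f(p)\ll p^{1/2-\eta}$ and $f(p^k)\ll\varrho^k$ for $k\ge2$, where $0<\eta\le1/2$ and $0<\varrho<2$. Examples are the generalized divisor function $d_\theta$, the function $\theta^{\omega(n)}$, and the indicators of the squarefree integers and of the sums of two squares.

For $a>0$ put
$$D(y)=\sum_{n\le y}f(n),\qquad F(a)=\sum_{m\ge1}\frac{f(m)}{m^{1+a}},\qquad Q_a(m)=\frac{f(m)m^{-1-a}}{F(a)},$$
and let $M_a$ have law $Q_a$.

Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. Let $\mathbf W(n)$ be the decreasing list of the numbers $\log p/\log n$ over the prime factors of $n$, with multiplicity and padded with zeros. Set $\mathbf W(1)=\mathbf e_1=(1,0,\dots)$. These vectors lie in the unit simplex, where the product and $\ell^1$ topologies agree. Throughout, $\mathbf S=(S_i)\sim\mathrm{PD}(\theta)$ and $G\sim\mathrm{Gamma}(\theta,1)$ are independent.

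For $\beta,\gamma>0$ let $V(s)=\beta s^\gamma$, and define
$$\mathbb P(N=n)=\frac{f(n)e^{V(\log P^+(n))}}{Z}\quad(n\le x),\qquad R=\frac N{P^+(N)},$$
where $Z$ is the normalizing constant. We use the parameters
$$L=\log x,\quad v=\beta L^\gamma,\quad \lambda=\gamma v,\quad a=\frac\lambda L=V'(L),\quad b=1+a,$$
$$\varepsilon=\frac1v+\frac1\lambda=\frac{1+\gamma}{\lambda},\qquad \pi=\frac{D(x)}Z\in(0,1].$$
Our main object is
$$d_x=d_{\rm TV}\big(\mathcal L(R),Q_a\big).$$

**Previous results.** To my knowledge, the best previous result is that of Sun [6, Theorem 2.2]: $d_x\to0$ when $f=d_\theta$ and $\beta,\gamma$ are fixed. In the same setting Sun obtains a giant prime, the leading term of $Z$, and joint limits with $N/x$. That paper gives no rate for $d_x$, leaves aside relative asymptotics for composite $N$ when $\gamma>1$, and treats other fields $V$ only heuristically.

The untilted model is due to Billingsley [2] for $f=1$, and to Elboim and Gorodetsky [5] for general $f$. Earlier work on the normalizing sums concerns fixed rewards. Alladi and Erdős [1] evaluated $\sum_{n\le x}P^+(n)$, De Koninck and Ivić [3] gave its full expansion, and [4] treats related sums with regularly varying weights.

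We use the splitting at $P^+(n)=\sqrt x$ and the comparison with $Q_a$ from [6]. The new device is to write $e^V=1+(e^V-1)$. The second summand obeys a bound that is uniform in both $\beta$ and $\gamma$ (Lemma 4).

## 2. New results

Unless they are declared fixed, $\beta$ and $\gamma$ are arbitrary positive functions of $x$. Limits may be taken along any sequence $x\to\infty$. We fix $B\ge1$. Estimates hold for large $x$, and both the implied constants and the meaning of "large" depend only on $f$ and $B$.

**Theorem 1 (exact threshold).**

(a) For all $\beta,\gamma>0$, we have $d_x\le\pi+O(\varepsilon)$.

(b) The following are equivalent:

1. $d_x\to0$;
2. $\log P^+(N)/\log N\to1$ in probability;
3. $\lambda\to\infty$ and $\pi\to0$.

(c) If $\gamma\le L^B$, these conditions are also equivalent to
$$\lambda\to\infty\quad\text{and}\quad v-\theta\log\lambda-(1-\theta)\log(1+a)\to+\infty. \tag{2}$$

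For the next theorem, put
$$C_x=\frac{\theta xe^v}{Lb},\qquad \psi(r)=\frac1L\Big(\frac{1+\gamma a}{b}\,r+\frac{\gamma-1}2\,ar^2\Big),$$
$$Y(m)=\psi(\log m)-\mathbb E\psi(\log M_a).$$

**Theorem 2 (sharp rates).**

(a) If $a\le L^B$ and $\varepsilon\le1$, then $Z=D(x)+C_xF(a)(1+O(\varepsilon))$, and
$$\sup_{s\ge0}\sum_m\Big|\mathbb P\big(R=m,\ b\log(x/N)\ge s\big)-e^{-s}Q_a(m)\Big|\ll\varepsilon+\pi.$$

(b) If $a\le B$, then $d_x\asymp\min(1,\varepsilon+\pi)$. If also $\varepsilon\to0$, then
$$d_x\sim\mathbb E\big(\pi-Y(M_a)\big)_+ .$$

(c) Let $\beta,\gamma$ be fixed, and let $q$ be the least integer $\ge2$ with $f(q)>0$. Then
$$d_x\sim\begin{cases}
\dfrac{\mathbb E\big|G-\theta-\frac{1-\gamma}2\big(G^2-\theta(\theta+1)\big)\big|}{2\beta\gamma L^\gamma},&0<\gamma<1,\\[3mm]
\dfrac{\mathbb E|\log M_\beta-\mathbb E\log M_\beta|}{2L},&\gamma=1,\\[3mm]
f(q)\,q^{-1-a}(e^{\Delta}-1),&\gamma>1,
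\end{cases}$$
where, for $\gamma>1$,
$$\Delta=V(L-\log q)-V(L)+a\log q\sim\tfrac12\beta\gamma(\gamma-1)(\log q)^2L^{\gamma-2}.$$
Moreover,
$$\frac{\mathbb P(R\ne1)}{\mathbb P(M_a\neq1)}\longrightarrow
\begin{cases}1,&1<\gamma<2,\\ e^{\beta(\log q)^2},&\gamma=2,\\ \infty,&\gamma>2.\end{cases}$$

Thus $Q_a$ stops predicting the probability that $N$ is composite at $\gamma=2$. For $f=d_\theta$ we have $q=2$ and $f(q)=\theta$.

Every parameter sequence has a subsequence to which the next theorem applies.

**Theorem 3 (all limits).** Suppose that $\lambda\to\lambda_0\in[0,\infty]$, $\gamma\to\gamma_0\in[0,\infty]$ and $\pi\to\pi_0$.

(a) If $\lambda_0=\infty$, then
$$\mathbf W(N)\Rightarrow\pi_0\,\mathrm{PD}(\theta)+(1-\pi_0)\,\delta_{\mathbf e_1},\qquad d_x\to\pi_0 .$$

(b) If $\lambda_0<\infty$, let $\varphi(s)=\exp\{-\lambda_0(1-s^{\gamma_0})/\gamma_0\}$. This is read as $s^{\lambda_0}$ if $\gamma_0=0$, and as $1$ if $\gamma_0=\infty$. Then $\mathbf W(N)$ converges to the law with density $\varphi(s_1)/\mathbb E\varphi(S_1)$ with respect to $\mathrm{PD}(\theta)$. If $\lambda_0=0$, then $d_x\to1$. Otherwise $d_x\to\mathbb E(1-g(G,S_1))_+$, where
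$$g(t,s)=\frac{\Gamma(\theta+1)\,e^t\,\varphi(1-t/\lambda_0)}{\lambda_0^\theta\,(1-t/\lambda_0)\,\mathbb E\varphi(S_1)}\quad\text{if }t(1+s)<\lambda_0,$$
and $g(t,s)=0$ otherwise.

The two conditions in (2) give two different critical windows. Write $\log_k$ for the $k$-fold logarithm.

**Corollary.** Let $c\in\mathbb R$.

- *Continuous transition.* If $\beta$ is fixed and $\gamma=(\log_3x-\log_4x+c)/\log_2x$, then $\mathbf W(N)$ converges to $\mathrm{PD}(\theta)$ tilted by $S_1^{\beta e^c}$.
- *Coexistence.* If $\gamma\to\infty$, $\gamma\log\gamma=o(L)$ and $\beta L^\gamma=\theta\log\gamma+\theta\log\log\gamma+c$, then Theorem 3(a) holds with
$$\frac{\pi_0}{1-\pi_0}=\frac{\theta^\theta e^{-c}}{\Gamma(\theta+1)}.$$

The last theorem assumes nothing about the reward except monotonicity.

**Theorem 4 (arbitrary monotone rewards).** Let $w=w_x:[1,x]\to[0,\infty)$ be nondecreasing. Sample $N=n\le x$ with probability proportional to $f(n)w(P^+(n))$, assuming the total weight is positive. Let $a=a_x\to0$ be any positive sequence. The following are equivalent:

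1. $d_{\rm TV}(\mathcal L(R),Q_a)\to0$;
2. $a\log R\Rightarrow G$;
3. $aL\to\infty$ and, after multiplying $w_x$ by a suitable positive constant depending on $x$,
$$\int_a^{aL}\big|w(xe^{-t/a})-e^{-t}\big|\,t^{\theta-1}dt\to0,\qquad \sum_{p\le x}f(p)w(p)=o\Big(\frac{x}{a^\theta L}\Big).$$

For example, let $w(y)=e^{U(\log y)}$, where $U$ is increasing, concave and differentiable. Suppose that $a=U'(L)\to0$, $aL\to\infty$, and $U'(L-t/a)\sim a$ for each $t>0$. After normalizing so that $w(x)=1$, condition 3 follows by dominated convergence. This covers $U(s)=\log^2(e+s)$, which grows more slowly than every power.

## 3. Preliminaries

We use two published results, valid under our hypotheses on $f$. Let $\mathbb P^0(N=n)=f(n)/D(x)$ for $n\le x$.

- By [5, Corollary 3.2], which rests on a theorem of de la Bretèche and Tenenbaum, there is $c_f>0$ such that
$$D(y)\sim c_f\,y(\log y)^{\theta-1}/\Gamma(\theta). \tag{3}$$
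- By [5, Theorem 1.1], under $\mathbb P^0$ the ranked logarithms of the prime factors of $N$, divided by $L$, converge in law to $\mathbf S$.

By (3), $\log N/L\to1$ under $\mathbb P^0$, so also $\mathbf W(N)\Rightarrow\mathbf S$. We use the standard facts that $S_2<S_1<1$ almost surely and that $\mathbb P(1/2<S_1<2/3)>0$.

Partial summation in (3) gives
$$H(r):=\sum_{m\le e^r}\frac{f(m)}m\ll(1+r)^\theta\quad(r\ge0),\qquad F(a)\sim c_fa^{-\theta}\quad(a\to0).$$
Hence $F(a)\asymp(1+1/a)^\theta$ for all $a>0$.

**Lemma 1.** Each moment of $a\log M_a$ is bounded uniformly in $a>0$, and
$$\sum_m\frac{f(m)}m\,e^{-\sqrt{a\log m}/4}\ll F(a). \tag{4}$$
As $a\to0$, we have $(a\log M_a,\mathbf W(M_a))\Rightarrow(G,\mathbf S)$.

For $f=d_\theta$ the last assertion is [6, Proposition 4.3].

*Proof.* We have $\mathbb Ee^{(a/2)\log M_a}=F(a/2)/F(a)\ll1$, which bounds the moments. The sum in (4) is at most $\sum_{j\ge0}e^{-\sqrt j/4}H((j+1)/a)\ll(1+1/a)^\theta$.

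For bounded continuous $\Phi$,
$$\sum_{m\le y}f(m)\Phi(\mathbf W(m))=(\mathbb E\Phi(\mathbf S)+o(1))D(y).$$
By partial summation, $\sum_mf(m)\Phi(\mathbf W(m))m^{-1-a}=(c_f\mathbb E\Phi(\mathbf S)+o(1))a^{-\theta}$. Replacing $a$ by $(1+s)a$ gives, for $s\ge0$,
$$\mathbb E\big[e^{-sa\log M_a}\Phi(\mathbf W(M_a))\big]\to(1+s)^{-\theta}\,\mathbb E\Phi(\mathbf S).$$
This identifies the joint limit. ∎

**Lemma 2.** If $w\ge0$ is nondecreasing and $I\subset[2,z]$ is an interval, then
$$\sum_{p\in I}f(p)w(p)=\theta\int_I\frac{w(y)}{\log y}\,dy+O_A\big(w(z)z(\log z)^{-A}\big).$$

*Proof.* For $w=1$ this follows from (1) by partial summation, uniformly in $I$. Apply that case to the intervals $I\cap\{w>h\}$ and integrate over $0\le h\le w(z)$. ∎

**Lemma 3.** If $N\le x$ is sampled with weights $f(n)w(P^+(n))$, where $w\ge0$ is nondecreasing, then $\mathbb P(N\le xe^{-y})\ll e^{-y/2}$, uniformly in $w$ and $y\ge0$. In particular, $\log N/L\to1$ in probability.

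*Proof.* Since $D(z)\asymp z(\log ez)^{\theta-1}$ for $z\ge1$, we have $D(ze^{-y})\ll e^{-y/2}D(z)$. The weight of $\{N\le xe^{-y}\}$ is therefore at most
$$\sum_{\sqrt x<p\le x}f(p)w(p)D(xe^{-y}/p)+w(\sqrt x)D(xe^{-y})$$
$$\ll e^{-y/2}\Big(\sum_{\sqrt x<p\le x}f(p)w(p)D(x/p)+w(\sqrt x)D(x)\Big).$$
The last sum is the weight of $\{P^+(N)>\sqrt x\}$. It is $\gg w(\sqrt x)D(x)$, because $\mathbb P^0(P^+(N)>\sqrt x)\gg1$. ∎

## 4. The two-phase decomposition

Put $K(s)=e^{V(s)}-1$. Let $\mathbb P^*$ be the law on $n\le x$ with weights $f(n)K(\log P^+(n))$. Their total is $Z^*=Z-D(x)$. We have the exact identity
$$\mathbb P=\pi\,\mathbb P^0+(1-\pi)\,\mathbb P^*. \tag{5}$$
Write $\mu,\mu^0,\mu^*$ for the laws of $R$ under $\mathbb P,\mathbb P^0,\mathbb P^*$.

Define $\omega(r)=e^{-v}K(L-r)$ for $0\le r\le L$. Put $\Omega(r)=\omega(r)L/(L-r)$ for $0\le r<L/2$, and $\Omega(r)=0$ for $r\ge L/2$.

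**Lemma 4.** Write $t=ar$. For all $\beta,\gamma>0$ and $0\le r\le L$,
$$\omega(r)\le2e^{-\sqrt t}. \tag{6}$$
If $\varepsilon\le1$, then for all $r\ge0$,
$$\Omega(r)=e^{-t}\Big(1+\frac t\lambda+\frac{(\gamma-1)t^2}{2\lambda}\Big)+O\big(\varepsilon^2e^{-\sqrt t/2}\big). \tag{7}$$

*Proof.* We have $V(L-r)=v(1-t/\lambda)^\gamma\le ve^{-t/v}$. If $t\le v$, this is at most $v-t/2$, so $\omega(r)\le e^{-t/2}\le e^{1/2-\sqrt t}$. If $t>v$, it is at most $v/2$, and $e^y-1\le ye^y$ gives
$$\omega(r)\le ve^{-v/4}\,e^{-t/v-v/4}\le(4/e)\,e^{-\sqrt t}.$$
This proves (6).

For (7), first let $t\le\varepsilon^{-1/2}/4$. Then $r/L=t/\lambda\le\varepsilon t\le1/4$ and $\varepsilon t^2\le1$. The third derivative of $v(1-t/\lambda)^\gamma$ in $t$ has absolute value
$$|(\gamma-1)(\gamma-2)|\,\lambda^{-2}(1-t/\lambda)^{\gamma-3}\ll\varepsilon^2.$$
Hence
$$V(L-r)-v=-t+\frac{(\gamma-1)t^2}{2\lambda}+O(\varepsilon^2t^3),\qquad \frac L{L-r}=1+\frac t\lambda+O(\varepsilon^2t^2).$$
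Exponentiating and multiplying gives the main term of (7), with error $O(\varepsilon^2(1+t)^4e^{-t})$. The term $-1$ in $K$ contributes $O(e^{-v})$, and in this range $e^{-v}\le e^{-1/\varepsilon}\ll\varepsilon^2e^{-\sqrt t/2}$.

If $t>\varepsilon^{-1/2}/4$, both $\Omega(r)$ and the main term are $O(e^{-\sqrt t})$, while $e^{-\sqrt t/2}\ll t^{-4}\ll\varepsilon^2$. ∎

Since $|\psi(r)|\le\varepsilon(ar+a^2r^2)$, Lemma 1 gives
$$\mathbb E\,\psi(\log M_a)^2+\mathbb E\,Y(M_a)^2\ll\varepsilon^2. \tag{8}$$

**Proposition 5.** If $a\le L^B$ and $\varepsilon\le1$, then Theorem 2(a) holds, and
$$\sum_m\big|\mu^*(m)-(1+Y(m))Q_a(m)\big|\ll\varepsilon^2. \tag{9}$$

*Proof.* For $r\ge0$ let
$$\Pi(r)=\sum_{\sqrt x<p\le xe^{-r}}f(p)K(\log p).$$
Lemma 2, a change of variables and (6) give
$$\Pi(r)=\frac{\theta xe^{v-r}}L\Big(\int_0^\infty e^{-y}\Omega(r+y)\,dy+O\big(L^{-3B-2}e^{-\sqrt{ar}}\big)\Big).$$
This is trivially true when $r\ge L/2$. Since $\varepsilon\ge1/\lambda\ge L^{-B-1}$, we have $L^{-3B-2}\ll\varepsilon^2/b$.

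Insert (7). Its main term contributes to the integral exactly
$$\frac{e^{-ar}}b\Big(1+\frac{r+1/b}L+\frac{(\gamma-1)a}{2L}\Big(r^2+\frac{2r}b+\frac2{b^2}\Big)\Big)=\frac{e^{-ar}}b\big(1+c_0+\psi(r)\big),$$
where $c_0=(1+\gamma a)/(b^2L)\le\varepsilon$. Its error term contributes
$$\ll\varepsilon^2e^{-\sqrt{ar}/4}\int_0^\infty e^{-y-\sqrt{ay}/4}\,dy\ll\frac{\varepsilon^2}b\,e^{-\sqrt{ar}/4}.$$
Therefore, uniformly in $r\ge0$,
$$\Pi(r)=C_xe^{-r}\Big(e^{-ar}\big(1+c_0+\psi(r)\big)+O\big(\varepsilon^2e^{-\sqrt{ar}/4}\big)\Big). \tag{10}$$

A prime exceeding $\sqrt x$ is coprime to its cofactor. So the unnormalized $\mathbb P^*$-weight of $\{R=m,\ P^+(N)>\sqrt x\}$ is $f(m)\Pi(\log m)$.

The weight of $\{P^+(N)\le\sqrt x\}$ is at most $D(x)K(L/2)$. By (3), (6) and $F(a)\gg a^{-\theta}$,
$$\frac{D(x)K(L/2)}{C_xF(a)}\ll\lambda^\theta(1+\lambda)e^{-\sqrt{\lambda/2}}\ll\lambda^{-2}\le\varepsilon^2. \tag{11}$$
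Summing the errors in (10) by (4), we obtain
$$\sum_m\Big|\frac{Z^*\mu^*(m)}{C_xF(a)}-\big(1+c_0+\psi(\log m)\big)Q_a(m)\Big|\ll\varepsilon^2 .$$
In particular,
$$Z^*=C_xF(a)\big(1+c_0+\mathbb E\psi(\log M_a)+O(\varepsilon^2)\big),$$
which gives the formula for $Z$. For $\varepsilon$ below a small constant, dividing by the last bracket and using (8) gives (9). For larger $\varepsilon$, both (9) and the joint estimate in Theorem 2(a) are trivial.

Finally, the weight of $\{R=m,\ P^+(N)>\sqrt x,\ b\log(x/N)\ge s\}$ is $f(m)\Pi(\log m+s/b)$. By (10), this equals
$$C_x\frac{f(m)}m\Big(e^{-s}m^{-a}+O\big(\varepsilon e^{-\sqrt{a\log m}/4}\big)\Big),$$
uniformly in $s\ge0$. Now (4), (11) and (5) give the joint estimate. ∎

For large slopes a different argument avoids primes in very short intervals.

**Lemma 6.** If $a>L$, then $d_{\rm TV}(\mu^*,Q_a)\ll\lambda^{-2}$.

*Proof.* Here $\lambda\le a^2$, and $1-Q_a(1)\ll2^{-a}$. It therefore suffices to show that $\mathbb P^*(R\ne1)\ll a^{-4}$.

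Let $s_1=L-1/L$ and $s_2=L-\log2$. If $R\ne1$, then $\log P^+(N)\le s_2$. By Lemma 2, the primes in $(e^{s_1},x]$ have total $f$-weight $\gg x/L^2$. Thus
$$\mathbb P^*(R\ne1)\ll L^{\theta+1}\rho,\qquad \rho=K(s_2)/K(s_1).$$

Put $h=\gamma/L$, so that $v=a/h$. Put also $z=(s_2/s_1)^\gamma$ and $v_1=V(s_1)$. Then $z\le e^{-h/2}$, $v_1\ge ve^{-2h/L}$, and
$$\rho=\frac{e^{zv_1}-1}{e^{v_1}-1}\le\min\big(z,\ e^{-(1-z)v_1}\big).$$

Let $k=\theta+5$. If $h\ge2k\log a$, then $\rho\le z\le a^{-k}$. Otherwise, since $1-z\ge h/(2+h)$,
$$(1-z)v_1\ge\frac{a^{1-4k/L}}{2+2k\log a}\ge k\log a$$
for large $x$. In both cases $\rho\le a^{-k}$, so $L^{\theta+1}\rho\le a^{-4}$. ∎

Combining (8), Proposition 5 with $B=1$, and Lemma 6, we conclude that
$$d_{\rm TV}(\mu^*,Q_a)\ll\varepsilon\qquad\text{for all }\beta,\gamma>0. \tag{12}$$

## 5. Proof of Theorem 1

Part (a) follows from (5) and (12).

**Part (b).** *3 ⇒ 1.* Since $\pi\ge e^{-v}$, condition 3 forces $v\to\infty$. Hence $\varepsilon\to0$, and (a) applies.

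*1 ⇒ 2.* Since $R\le x$, we have $d_x\ge\mathbb P(a\log M_a>\lambda)$. If $\lambda$ were bounded along a subsequence, then $a\to0$ there, and Lemma 1 would bound this probability away from zero. So $\lambda\to\infty$. By tightness of $a\log M_a$, we get $\log M_a/L\to0$ in probability. Hence $\log R/L\to0$, and Lemma 3 gives condition 2.

*2 ⇒ 3.* Let $E=\{x^{1/2}<P^+(N)\le x^{2/3}\}$. Then $\mathbb P^0(E)\gg1$, while $\mathbb P(E)\to0$ by condition 2 and Lemma 3. But
$$\mathbb P(E)\ge\pi\,\mathbb P^0(E),\qquad \mathbb P(E)\ge e^{V(L/2)-v}\,\mathbb P^0(E)\ge2^{-\lambda}\,\mathbb P^0(E).$$
So $\pi\to0$ and $\lambda\to\infty$.

**Part (c).** For $\lambda,L\ge2$ we have $b\le\lambda$, so $\lambda^\theta b^{1-\theta}\ge1$. Thus (2), like condition 3, implies $\varepsilon\to0$, and we may assume this. We split the sequence into two ranges.

If $a\le L^{B+1}$, Proposition 5 and (3) give
$$\frac\pi{1-\pi}=\frac{D(x)}{Z^*}\sim\frac{c_fL^\theta b\,e^{-v}}{\Gamma(\theta+1)F(a)}\asymp\lambda^\theta b^{1-\theta}e^{-v}. \tag{13}$$
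This proves the equivalence in that range.

If $a>L^{B+1}$, then $v=aL/\gamma>L^2$ and $\lambda\le L^Bv$, so (2) holds automatically. The primes $p\le x$ with $\log p>L-L^{-B}$ have total $f$-weight $\gg xL^{-B-1}$, and they satisfy $V(\log p)\ge v/2$. Hence $\pi\ll L^{\theta+B}e^{-v/2}\to0$, and condition 3 holds too. ∎

## 6. Proof of Theorem 2

Part (a) was proved in Proposition 5. We record a separation property, which is used again in Section 7. Let $\mathcal A=\{m:\log m\le L/\sqrt\lambda\}$. If $\lambda\to\infty$, then
$$Q_a(\mathcal A)\to1,\qquad \mu^0(\mathcal A)\to0. \tag{14}$$
Indeed, $a\log M_a$ is tight, whereas $\log R/L\Rightarrow1-S_1>0$ under $\mathbb P^0$.

**Part (b).** Suppose $a\le B$ and $\varepsilon\to0$. By (5), (8) and (9),
$$Q_a-\mu=(\pi-Y)Q_a-\pi\mu^0+\mathcal E,\qquad \|\mathcal E\|_{\ell^1}\ll\varepsilon^2+\pi\varepsilon .$$
Now $d_x=\sum_m(Q_a(m)-\mu(m))_+$. Deleting the term $-\pi\mu^0$ changes the sum over $\mathcal A$ by at most $\pi\mu^0(\mathcal A)=o(\pi)$. It changes the sum over $\mathcal A^c$ by at most
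$$\mathbb E\big[(\pi+|Y(M_a)|)\mathbf 1_{\{M_a\notin\mathcal A\}}\big]=o(\pi+\varepsilon),$$
by (8), (14) and Cauchy–Schwarz. Thus
$$d_x=\mathbb E(\pi-Y(M_a))_++o(\pi+\varepsilon).$$

Since $Y(M_a)$ is centered, the main term is at least $\max(\pi,\frac12\mathbb E|Y(M_a)|)$. So the asymptotic formula follows once we show that $\mathbb E|Y(M_a)|\gg\varepsilon$. With $T=a\log M_a$,
$$\frac{Y(M_a)}\varepsilon=c_1(T-\mathbb ET)+c_2(T^2-\mathbb ET^2),\qquad c_1=\frac{1+\gamma a}{b(1+\gamma)},\quad c_2=\frac{\gamma-1}{2(1+\gamma)}.$$
The coefficients are bounded. They satisfy $c_1+|c_2|\ge1/2$, because $(1+\gamma a)/b\ge\min(1,\gamma)$.

Along any subsequence on which $c_1$, $c_2$ and $a$ converge, $T$ converges in law and in all moments. The limit is $G$, or $a_0\log M_{a_0}$ for some $a_0>0$. It has infinite support, so a nonconstant polynomial of it is not almost surely constant. This proves $\mathbb E|Y(M_a)|\gg\varepsilon$, and hence
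$$d_x\sim\mathbb E(\pi-Y(M_a))_+\gg\varepsilon+\pi.$$

Now assume only that $a\le B$. The bound $d_x\ll\min(1,\varepsilon+\pi)$ follows from Theorem 1(a). If the matching lower bound failed, there would be a sequence with $d_x=o(\min(1,\varepsilon+\pi))$. Then $d_x\to0$, so $\varepsilon\to0$ by Theorem 1(b) and $\pi\ge e^{-v}$. This contradicts the last display.

**Part (c).** Here constants may depend on $\beta$ and $\gamma$.

Let $\gamma\le1$. By (13), $\pi=o(\varepsilon)$, so $d_x\sim\frac12\mathbb E|Y(M_a)|$. If $\gamma=1$, then $\psi(r)=r/L$, which gives the result. If $\gamma<1$, then $a\to0$ and
$$\lambda\psi(\log M_a)=(1+o(1))T-\tfrac{1-\gamma}2T^2.$$
Lemma 1 gives the result, since $\mathbb EG=\theta$ and $\mathbb EG^2=\theta(\theta+1)$.

Let $\gamma>1$, and put $J(y)=\sum_{p\le y}f(p)e^{V(\log p)}$. Apply (10) with $r=0$ and with $y$ in place of $x$. The primes up to $\sqrt y$ and the difference between $e^V$ and $K$ are negligible, so
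$$J(y)=\frac{\theta y\,e^{V(\log y)}}{(\log y)(1+V'(\log y))}\big(1+O((\log y)^{-\gamma})\big).$$
Set $\xi=f(q)J(x/q)/J(x)$ and $\xi_0=f(q)q^{-1-a}$. Both tend to zero, and
$$\xi=\xi_0e^\Delta(1+O(1/L)).$$
Convexity gives $\Delta>0$, and Taylor's theorem gives its stated asymptotic.

The unnormalized weights of $\{R=1\}$, $\{1<R<q\}$ and $\{R=q\}$ are $J(x)+1$, $O(1)$ and $f(q)J(x/q)+O(1)$, respectively. Since $a\asymp L^{\gamma-1}$, the weight of $\{R>q\}$ is at most
$$D(x)e^{V(L-\log(q+1))}\ll J(x/q)e^{-ca}$$
for some $c>0$. Similarly, $\sum_{m>q}f(m)m^{-1-a}\ll(q+1)^{-a}\ll\xi_0e^{-ca}$. Hence, with errors measured in $\ell^1$,
$$\mu=\frac{\delta_1+\xi\delta_q}{1+\xi}+O(\xi e^{-ca}),\qquad Q_a=\frac{\delta_1+\xi_0\delta_q}{1+\xi_0}+O(\xi_0e^{-ca}).$$
It follows that
$$d_x=(1+o(1))\,\xi_0(e^\Delta-1)+O(\xi_0e^\Delta/L).$$
The error is negligible, because $L(1-e^{-\Delta})\gg\min(L,L^{\gamma-1})\to\infty$.

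The same expansions show that $\mathbb P(R\ne1)/\mathbb P(M_a\ne1)\sim e^\Delta$. This gives the three stated limits. ∎

## 7. Proof of Theorem 3 and the Corollary

**Part (a).** By (5) and (14), $d_x\ge Q_a(\mathcal A)-\mu(\mathcal A)\ge\pi-o(1)$. If $\pi_0=1$, both assertions now follow from (5).

Suppose $\pi_0<1$. If $v$ were bounded along a subsequence, then $\gamma=\lambda/v\to\infty$ there. Since $S_1<1$ almost surely, we would get
$$1/\pi=\mathbb E^0\exp\{v(\log P^+(N)/L)^\gamma\}\to1,$$
a contradiction. Hence $\varepsilon\to0$, and Theorem 1(a) gives $d_x\to\pi_0$.

By (12), (14), and Lemma 3 applied to $\mathbb P^*$, we have $\mathbf W(N)\to\mathbf e_1$ under $\mathbb P^*$. Now (5) gives the mixture.

**Part (b).** The functions
$$\varphi_x(s)=e^{V(sL)-v}=\exp\{-\lambda(1-s^\gamma)/\gamma\}$$
take values in $[0,1]$ for $0\le s\le1$, and converge to $\varphi$ locally uniformly on $(0,1]$. The density of $\mathbb P$ with respect to $\mathbb P^0$ is proportional to $\varphi_x(\log P^+(N)/L)$. This gives the limit of $\mathbf W(N)$, and also
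$$Z\sim e^vD(x)\,\mathbb E\varphi(S_1). \tag{15}$$

If $\lambda_0=0$, then $d_x\ge\mathbb P(a\log M_a>\lambda)\to1$.

Let $\lambda_0>0$. Since $S_1>S_2$ almost surely, the event $P^+(N)^2\mid N$ has probability $o(1)$. The probability that $R=m$ and this event fails is $g_x(m)Q_a(m)$, where
$$g_x(m)=\frac{F(a)m^{1+a}}Z\sum_{P^+(m)<p\le x/m}f(p)e^{V(\log p)}.$$
Hence $d_x=\mathbb E(1-g_x(M_a))_++o(1)$.

Take $m=m_x$ with $a\log m\to t>0$ and $\log P^+(m)/\log m\to s$. If $t(1+s)>\lambda_0$, the prime sum is eventually empty. If $t(1+s)<\lambda_0$, Lemma 2 shows that it is asymptotic to
$$\frac{\theta x\,e^v\,\varphi(1-t/\lambda_0)}{mL\,(1-t/\lambda_0)}.$$
By (3), (15) and $F(a)\sim c_fa^{-\theta}$, in both cases $g_x(m)\to g(t,s)$. The event $G(1+S_1)=\lambda_0$ has probability zero. Lemma 1 and the extended continuous mapping theorem therefore give $g_x(M_a)\Rightarrow g(G,S_1)$. Since $y\mapsto(1-y)_+$ is bounded and continuous on $[0,\infty)$, the claim follows. ∎

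**Proof of the Corollary.** In the first case, $\gamma\to0$ and $\lambda=\beta\gamma L^\gamma\to\beta e^c$. In the second, $\varepsilon\to0$ and $a\to0$, so (13) gives
$$\frac\pi{1-\pi}\sim\frac{(\gamma v)^\theta e^{-v}}{\Gamma(\theta+1)}\to\frac{\theta^\theta e^{-c}}{\Gamma(\theta+1)}.\qquad∎$$

## 8. Proof of Theorem 4

In this section $\lambda=aL$, and $Z$ is the total weight for the reward $w$. Lemma 1 gives 1 ⇒ 2. Each of conditions 2 and 3 implies $\lambda\to\infty$, so we assume this. Put
$$X=\frac{\theta xF(a)}L,\qquad u(t)=w(xe^{-t/a}),\qquad \tau(n)=a\log\frac x{P^+(n)},\qquad \ell(dt)=\frac{t^{\theta-1}}{\Gamma(\theta)}dt.$$
The function $u$ is nonincreasing on $[0,\lambda]$. Define the measure
$$\sigma=X^{-1}\sum_{n\le x}f(n)\,\delta_{\tau(n)}.$$

**Step 1: the reference measure.** We claim that
$$\sigma([0,t])\asymp t^\theta\quad(a/2\le t\le\lambda),\qquad \sigma([0,t])\to\ell([0,t])\quad(t>0\text{ fixed}). \tag{16}$$
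For $1/2\le r\le L/3$, Lemma 2 gives
$$X\sigma([0,ar])=\sum_{m\le e^r}f(m)\sum_{xe^{-r}\le p\le x/m}f(p)=\frac{\theta x}L\Big(\chi\sum_{m\le e^r}f(m)\Big(\frac1m-e^{-r}\Big)+O\Big(\frac{H(r)}L\Big)\Big),$$
for some $1\le\chi\le L/(L-r)$. The last sum over $m$ equals $\int_0^re^{-y}D(e^y)\,dy$. By (3), this is $\asymp r^\theta$, and it is asymptotic to $c_fr^\theta/\Gamma(\theta+1)$ as $r\to\infty$.

For $L/3<r\le L$, the quantity $X\sigma([0,ar])$ lies between its value at $L/3$ and $D(x)$. Both are $\asymp xL^{\theta-1}$. Since $X\sim\theta c_fxa^{-\theta}/L$, this proves (16).

Consequently, for every nonincreasing $h\ge0$ on $[0,\lambda]$,
$$\int_{[2a,\lambda]}h\,d\sigma\ll\int_a^\lambda h\,d\ell\ll\int_{[0,\lambda]}h\,d\sigma. \tag{17}$$
Indeed, (16) gives this for indicators of initial intervals, and $h$ is a mixture of such indicators.

**Step 2: conditions 2 and 3 are equivalent.** We have $u\sigma=(Z/X)\,\mathcal L(\tau(N))$. By Lemma 3, $\tau(N)-a\log R=a\log(x/N)\to0$ in probability. So condition 2 holds if and only if, for some normalization of $w$,
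$$u\sigma\to e^{-t}\ell\quad\text{weakly, as finite measures.} \tag{18}$$

Under either (18) or the integral condition in 3, we have
$$u(t)\to e^{-t}\quad\text{locally uniformly on }(0,\infty). \tag{19}$$
To see this, average $u$ over a fixed compact interval of $(0,\infty)$, with respect to $\sigma$ in the first case and $\ell$ in the second. The average converges to the $\ell$-average of $e^{-t}$. Taking short intervals and using monotonicity gives (19). We may therefore assume (19).

For $0<\delta<1$, let $I_\delta=[0,\delta]\cup[1/\delta,\lambda]$ and
$$h_\delta=u\,\mathbf 1_{I_\delta}+u(1/\delta)\,\mathbf 1_{[0,1/\delta)}.$$
This function is nonincreasing. The integral of its second summand against $\sigma$ or $\ell$ tends to $e^{-1/\delta}\delta^{-\theta}/\Gamma(\theta+1)$, which vanishes as $\delta\to0$. By (16) and (19), it follows that:

- (18) is equivalent to $\lim_{\delta\to0}\limsup_x\int h_\delta\,d\sigma=0$;
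- the integral condition in 3 is equivalent to $\lim_{\delta\to0}\limsup_x\int_a^\lambda h_\delta\,d\ell=0$.

Suppose (18) holds. The second inequality in (17) gives the integral condition. Also $Z\sim X$, so
$$X^{-1}\sum_{p\le x}f(p)w(p)\ll\mathbb P(R=1)\to0.$$
This is the condition on the prime sum.

Conversely, suppose condition 3 holds. Then
$$\int_{[0,2a)}h_\delta\,d\sigma\le2D(e^2)\,X^{-1}\sum_{p\le x}f(p)w(p)\to0,$$
and the first inequality in (17) controls the rest of the integral. Hence (18) holds.

**Step 3: condition 2 implies condition 1.** Normalize $w$ so that $Z=X$. Then (18) and (19) hold. Fix $\delta\in(0,1)$ and let $\delta\le a\log m\le1/\delta$.

Since $1/a=o(L)$, the primes in $\big((x/m)e^{-1/\sqrt a},\,x/m\big]$ exceed $\sqrt x$. By Lemma 2, their total $f$-weight is $(1+o(1))\theta x/(mL)$. Hence, uniformly in such $m$,
$$\mathbb P(R=m)\ge(1-o(1))\frac{f(m)}X\,\frac{\theta x}{mL}\,u\big(a\log m+\sqrt a\big)=(1-o(1))\,Q_a(m).$$
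Therefore
$$\limsup_x\sum_m\big(Q_a(m)-\mathbb P(R=m)\big)_+\le\mathbb P\big(G\notin[\delta,1/\delta]\big).$$
Letting $\delta\to0$ gives condition 1. ∎
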